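\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\E}{\mathcal{E}}

\title{A short proof of the Banaji--Craciun criterion for injectivity\\
in general chemical reaction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banaji and Craciun showed that a condition on the cycles of the
species-reaction graph forces each square submatrix of the stoichiometric
matrix to be sign nonsingular or singular. For systems with outflows, this
excludes multiple equilibria under very general kinetics. We give a short,
direct and self-contained proof of their theorem. If a minor has terms of both
signs, then every term has an alternating e-cycle, and switching each term
along its first such cycle cancels all the terms in pairs.
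\end{abstract}

\section{Introductory material}

The structure of a reaction network can be enough to exclude multiple
equilibria, even when little is known about the reaction rates. One test of
this kind was found by Craciun and Feinberg \cite{CF} for mass-action kinetics,
and was extended to general kinetics by Banaji and Craciun \cite{BC}. The
purpose of this note is to simplify the proof of the main theorem of \cite{BC}.

\medskip\noindent
{\bf Reaction systems and SSD matrices.} A reaction system with inflows and
outflows is modelled by
\begin{equation}
\label{sys}
\dot x = K + Sv(x) - Q(x), \qquad x\in\mathbb{R}^n_{\geq 0},
\end{equation}
with $n\times m$ stoichiometric matrix $S$, rates $v$, constant inflow $K$, and
outflows $Q_i(x_i)$ having positive derivatives. The system is called
{\bf N1C} if $S_{ij}\,\partial v_j/\partial x_i\leq 0$ for all $i,j$, and
$\partial v_j/\partial x_i=0$ whenever $S_{ij}=0$.

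Call a square matrix {\bf sign nonsingular} if no matrix with its sign pattern
is singular. Call $S$ {\bf strongly sign determined} ({\bf SSD}) if each of its
square submatrices is sign nonsingular or singular. Banaji, Donnell and Baigent
\cite{BDB} proved that the right-hand side of an N1C system (\ref{sys}) is
injective when $S$ is SSD, so that there is at most one equilibrium. This is
the motivation for the following theorem. The SR graph and Condition~($*$) are
defined in Sections~\ref{secSR} and~\ref{secmain}.

\begin{thm}[Banaji and Craciun \cite{BC}]
\label{main}
Let $S$ be any real matrix, for example the stoichiometric matrix of an N1C
reaction system. If the SR graph of $S$ satisfies Condition~($*$), then $S$ is
SSD.
\end{thm}

\noindent
{\bf Previous proofs and the proof given here.} The proof in \cite{BC} starts
from a nonzero minor with terms of both signs, and fixes an e-cycle $C$. It
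finds a term which cannot be cancelled along $C$, and uses this term to build a
path which leaves $C$ at a species and returns at a reaction. A case analysis
of lengths modulo $4$ then gives a second e-cycle, violating Condition~($*$).
Later treatments work in wider settings: general interaction networks in
\cite{BC2}, and concordance in \cite{SF}.

Here the cycle along which a term is cancelled is allowed to depend on the
term. The key point is that switching a term along one of its alternating
e-cycles {\em does not change its set of alternating e-cycles}. One inclusion
is immediate, and the other follows by switching back. This replaces the
uncancelled term, the path and the case analysis.

The two lemmas we need are known in substance, and both are proved below.
Lemma~\ref{switch} is the classical sign rule of qualitative matrix theory
\cite{BMQ,BS}. For SR graphs it appears in \cite{BC}, and Helton, Klep and
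Gomez \cite{HKG} use it to count the terms of each sign in a determinant.
Lemma~\ref{meet}, and the idea of using Condition~($*$) to make e-cycles
disjoint, go back to the oriented SR graphs of Craciun and Feinberg \cite{CF};
see also the accounts of Lipson \cite{L} and Kaltenbach
\cite[Theorem~6.13]{K}. That line of argument is the closest to ours. It
expands a determinant over families of disjoint cycles relative to a reference
term, and groups the families to show that negative contributions are
compensated. We need neither the expansion nor the grouping. Finally,
cancellation by a sign-reversing involution is a standard device (see, for
example, \cite{Z}). The contribution of this note is the invariance just
described, which allows that device to be applied directly.

\section{The SR graph}
\label{secSR}

The {\bf SR graph} $G$ of a real matrix $S$ is the bipartite graph with an
{\bf S-vertex} for each row, an {\bf R-vertex} for each column, and an edge
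$ij$ joining row $i$ to column $j$ whenever $S_{ij}\neq0$. For a set $F$ of
edges put
\[
w(F)=\prod_{ij\in F}S_{ij}.
\]
The quantities $\mathrm{sign}(F)$ and $\mathrm{val}(F)$ of \cite{BC} are the
sign and the modulus of $w(F)$.

\medskip\noindent
{\bf Terminology.} Cycles are simple, and are identified with their edge-sets.
Taking every second edge splits a cycle $C$ of length $2r$ into two
{\bf halves} $C_1$ and $C_2$, each of which covers all vertices of $C$. The
cycle is
\begin{itemize}
\item an {\bf e-cycle} if $(-1)^r w(C)>0$;
\item an {\bf s-cycle} if $|w(C_1)|=|w(C_2)|$.
\end{itemize}
The intersection of two cycles consists of their common vertices and edges. It
is an {\bf S-to-R intersection} if it is nonempty and each of its components is
a path with an S-vertex at one end and an R-vertex at the other.

\section{Determinants, matchings and cycles}
\label{secdet}

Fix a square submatrix $A$ of $S$. By a {\bf matching} we always mean a perfect
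matching of the subgraph of $G$ induced by the rows and columns of $A$ (a
``term subgraph'' in \cite{BC}). A matching $M$ joins each row $i$ of $A$ to a
column $\sigma(i)$ of $A$, for some permutation $\sigma$. Its {\bf term} is the
nonzero number $T(M)=\mathrm{sgn}(\sigma)\,w(M)$, and
\[
\det A=\sum_M T(M).
\]

A cycle $C$ is {\bf $M$-alternating} if one of its halves lies in $M$. To
{\bf switch} $M$ along $C$ is to replace this half by the other. The result is
the matching $M\sd C$, where $\sd$ denotes symmetric difference. After the
switch, $C$ is still alternating, and so is every $M$-alternating cycle which
is vertex-disjoint from $C$.

\section{Preliminary lemmas}

The first lemma describes the effect of one switch on a term.

\begin{lem}
\label{switch}
Let $C$ be an $M$-alternating cycle. The ratio $T(M\sd C)/T(M)$ is negative if
and only if $C$ is an e-cycle, and has modulus $1$ if and only if $C$ is an
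s-cycle.
\end{lem}

\begin{proof}
Write the halves of $C$ as $C_1=\{i_1j_1,i_2j_2,\ldots,i_rj_r\}\subseteq M$ and
$C_2=\{i_1j_2,i_2j_3,\ldots,i_rj_1\}$. The switch composes the permutation of
$M$ with the cyclic permutation $(j_1\,\ldots\,j_r)$, so
\[
\frac{T(M\sd C)}{T(M)}=(-1)^{r-1}\,\frac{w(C_2)}{w(C_1)}.
\]
Both claims follow, since $w(C_2)/w(C_1)$ has the same sign as $w(C)$.
\end{proof}

The second lemma shows how S-to-R intersections arise.

\begin{lem}
\label{meet}
Two distinct $M$-alternating cycles which share a vertex have S-to-R
intersection.
\end{lem}

\begin{proof}
The intersection is a proper subgraph of a cycle, so each component is a path,
possibly a single vertex. At any common vertex, the edge of $M$ belongs to both
cycles. Hence $M$ pairs off the vertices of each component. A path with an even
number of vertices in a bipartite graph has ends of opposite types.
\end{proof}

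\section{The graph-theoretic condition implies SSD}
\label{secmain}

The hypothesis of Theorem~\ref{main} is the following.

\medskip\noindent
{\bf Condition ($*$)}: every e-cycle of $G$ is an s-cycle, and $G$ contains no
pair of e-cycles with S-to-R intersection.

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $A$ be a square submatrix of $S$. If there are no matchings, then $A$ is
singular. If there are matchings and their terms all have one sign, then the
same is true for every matrix with the sign pattern of $A$, so $A$ is sign
nonsingular. Suppose therefore that terms of both signs occur. We show that
$\det A=0$. For each matching $M$, let $\E(M)$ be the set of $M$-alternating
e-cycles.

\medskip\noindent
{\bf Step 1.} {\em $\E(M)$ is nonempty.} Choose a matching $N$ with
$T(M)T(N)<0$. Each vertex meets either no edge of $M\sd N$, or exactly two, one
from $M$ and one from $N$. So $M\sd N$ is a union of vertex-disjoint
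$M$-alternating cycles. Switching along these one at a time turns $M$ into $N$.
Some switch must change the sign of the term, and by Lemma~\ref{switch} its
cycle is an e-cycle.

\medskip\noindent
{\bf Step 2.} {\em If $C\in\E(M)$, then $\E(M\sd C)=\E(M)$.} By
Lemma~\ref{meet} and Condition~($*$), the other members of $\E(M)$ are
vertex-disjoint from $C$. So they remain alternating after the switch, as does
$C$ itself. Thus $\E(M)\subseteq\E(M\sd C)$. In particular $C\in\E(M\sd C)$,
and the same argument with $M\sd C$ in place of $M$ gives the reverse
inclusion.

\medskip\noindent
{\bf Step 3.} {\em The terms cancel in pairs.} Number the e-cycles of $G$ once
and for all. Using Step~1, define $\varphi(M)=M\sd C$, where $C$ is the
lowest-numbered member of $\E(M)$. By Step~2 the same cycle is selected for
$\varphi(M)$, so $\varphi(\varphi(M))=M$. By Condition~($*$) the e-cycle $C$ is
an s-cycle, so $T(\varphi(M))=-T(M)$ by Lemma~\ref{switch}. Hence
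\[
\det A=\sum_M T(\varphi(M))=-\sum_M T(M)=-\det A,
\]
and $A$ is singular.
\end{proof}

\noindent
{\bf Example.} Consider the matrices
\[
A=\left[\begin{array}{rrrr}1&2&0&0\\3&6&1&0\\0&0&1&1\\0&0&-1&1\end{array}\right],
\qquad
B=\left[\begin{array}{rrr}1&1&1\\1&1&0\\1&0&1\end{array}\right].
\]
The graph of $A$ has two cycles, one for each diagonal $2\times2$ block. Only
the upper one is an e-cycle, and it is an s-cycle, so Condition~($*$) holds.
Switching along it pairs the four terms as $(6-6)+(6-6)$.

The matrix $B$ shows why Step~2 needs the hypothesis on intersections. All its
cycles are s-cycles, but the diagonal matching has two alternating e-cycles,
which meet in the edge joining row $1$ to column $1$. After a switch along
either, the other is no longer alternating. The terms are $1,-1,-1$, and $B$ is
not SSD.

\section{Conclusions}

Under Condition~($*$), the nonzero terms of each minor of $S$ either all have
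the same sign, or are cancelled in pairs by an explicit involution. This proves
Theorem~\ref{main} for every real matrix, using only the permutation expansion
of the determinant. Each part of Condition~($*$) is used once. The absence of
S-to-R intersections makes $\varphi$ an involution, and the s-cycle requirement
makes the paired terms equal in modulus. Combined with \cite{BDB}, the theorem
gives the conclusion of \cite{BC} that an N1C system (\ref{sys}) whose SR graph
satisfies Condition~($*$) has at most one equilibrium.

\end{document}
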